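\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\Fh}{F_{\rm hom}}
\newcommand{\pot}{{\rm pot}}
\newcommand{\sol}{{\rm sol}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Independence replaces coercivity]{Independence replaces coercivity in the homogenization of convex vectorial integral functionals}
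\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove stochastic homogenization of convex functionals
$$u\mapsto\int_D W(\w,\tfrac x\e,\nabla u)\dx,\qquad u:D\subset\R^d\to\R^m,$$
with arbitrary anisotropic, superlinear growth, in media generated by independent random variables. We need no coercivity exponent, no bound on the gap between lower and upper growth, and no structure that permits truncation of $u$. We assume that $W\le\Lambda G+a$ and $W^*\le\Lambda G^*+a$ for one convex function $G$ and an integrable field $a$, and that either
\begin{itemize}
\item[$\bullet_1$] $\Lambda$ is bounded and $W$ is any stationary function of an i.i.d.\ field, or
\item[$\bullet_2$] $\Lambda$ is integrable, and $W$ and $\Lambda$ depend locally on that field.
\end{itemize}
$\Gamma$-convergence holds on strongly star-shaped domains, and on all Lipschitz domains under two-sided $G$-growth. The main step is an entropy argument which replaces correctors by Lipschitz ones at an arbitrarily small cost in energy. We also treat integrands that take the value $+\infty$. For differentiable $W$ we show, without any evenness condition, that the homogenized integrand is differentiable and that the fluxes converge.
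\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$ be a bounded Lipschitz domain. This paper concerns the limit $\e\to0$ of
\begin{equation}\label{eq:F}
F_\e(\w,u)=\int_DW(\w,\tfrac x\e,\nabla u)\dx,\qquad u\in W^{1,1}(D)^m,
\end{equation}
where the random integrand $W$ is stationary in space and convex in the gradient. Under standard $p$-growth, $F_\e$ almost surely $\Gamma$-converges to a functional
\begin{equation}\label{eq:Fhom}
\Fh(u)=\int_D\Wh(\nabla u)\dx
\end{equation}
by the theorems of Dal Maso and Modica \cite{DM} and Messaoudi and Michaille \cite{MM}.

For general growth and $m>1$ there is a well-known obstacle. A recovery sequence is built by multiplying a rescaled corrector $\e\phi(\cdot/\e)$ by a cut-off function $\chi$. This creates the term $\e\phi(\cdot/\e)\otimes\nabla\chi$. If the growth of $W$ is strongly anisotropic, the energy of this term is not controlled by that of $\nabla\phi$. Two remedies have been used.
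\begin{itemize}
\item[(a)] \emph{Sobolev embedding.} M\"uller \cite{Mu} treated periodic media under the condition $W\ge|\xi|^p$ with $p>d$. The same condition appears in \cite{AM} and, for random media, in the work of Duerinckx and Gloria \cite{DG}. Ruf and Sch\"affner \cite{RS} lowered it to $p>d-1$. Smaller $p$ is allowed in \cite[Chapter 15]{JKO} if the upper growth exponent is less than the Sobolev exponent $p^*$.
\item[(b)] \emph{Truncation.} This works for $m=1$. For systems it works if deleting rows of $\xi$ does not increase $W$ too much \cite{RS}, or if the growth is radial. For the latter case see Aruta, Prinari and Solombrino \cite{APS}, who allow nonconvex integrands. Weighted $p$-growth under first moment conditions is treated in \cite{RR}.
\end{itemize}
None of these results applies, for instance, to
\begin{equation}\label{eq:model}
W(\w,x,\xi)=|\xi|^2+b(\w,x)\,e^{|{\rm tr}\,\xi|},\qquad d=m\ge3,
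\end{equation}
where $b$ is the random checkerboard with values $1$ and $2$.

We give a third remedy, which is probabilistic. Suppose that the medium is a stationary function of an i.i.d.\ field. This includes periodic media, checkerboards, Poisson models and Gaussian fields with a spectral density. Suppose also that
\begin{equation}\label{eq:intro}
W\le\Lambda G+a,\qquad W^*\le\Lambda G^*+a
\end{equation}
for a single convex, superlinear $G$, where $^*$ is the Fenchel conjugate. The weight $\Lambda$ may be bounded or, for locally generated media, merely integrable. We prove that the cell problem can then be restricted to \emph{bounded} gradient fields without changing its value (Theorem \ref{t.corr}). Homogenization follows in every dimension and for every such $G$ (Theorem \ref{t.gamma}).

We add three remarks on the hypotheses.
\begin{enumerate}[label=(\roman*)]
\item The function $G$ need not be even, radial or doubling, and it may be barely superlinear in some directions and grow arbitrarily fast in others. For bounded $\Lambda$ no rate of mixing is required.
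\item Independence has been used before to treat degenerate weights, for lattice energies with $p$-growth in \cite{NSS} and for linear equations in \cite{AK}. Here it removes restrictions on the \emph{nonlinearity}.
\item Our theorem does not contain that of \cite{RS}. Condition \eqref{eq:intro} says that all phases have the same type of growth, up to the weight. We do not treat phases with different anisotropic growth, such as \eqref{eq:model} with $b\in\{0,1\}$, nor general ergodic media.
\end{enumerate}

The idea of the proof is as follows. The large values of a corrector gradient $h$ are rare, so they form a process of small entropy. One can therefore alter a small fraction of the variables of the medium $\w$ and obtain a new sample $\w'$ which is \emph{independent} of these large values. The field $\E[h(\w)\,|\,\w']$ is again a gradient. Its energy is controlled by Jensen's inequality, whatever $G$ is. Its large values have been replaced by their mean, so it is bounded after mollification. Unbounded weights are removed by a second coupling, which exchanges clusters of bad cells between two independent samples.

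The first coupling expresses the extremality of Bernoulli shifts, a notion due to Thouvenot (see \cite{OW}). We derive it from Marton's inequality \cite{Ma}, whose connection with that notion is known (see \cite{Au}). The second coupling is in the spirit of disagreement percolation \cite{vdB}. We know of no earlier use of either to construct correctors. The convexity and duality arguments in the rest of the proof follow \cite{JKO,Mu,RS}.

We also consider the Euler--Lagrange equations. In \cite{RS}, the differentiability of $\Wh$ is proved when $W(\xi)$ and $W(-\xi)$ are comparable. We give a short proof without this condition, and show that the fluxes converge weakly in $L^1$ (Theorem \ref{t.EL}). For the Euler--Lagrange system of a fixed autonomous functional without growth conditions, see \cite{KK}.

Section \ref{s.prelim} contains the setting, Section \ref{s.results} the results and Section \ref{s.proofs} the proofs.

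\section{Preliminaries and notation}\label{s.prelim}

\subsection{General notation}
We write $\M=\R^{m\times d}$, with the Euclidean product $\xi\cdot\eta$ and norm $|\xi|$, and $Y=[0,1)^d$. Conjugates are taken in the matrix variable. The domain $D$ is \emph{strongly star-shaped} if, after a translation, $\theta\overline D\subset D$ for all $\theta\in(0,1)$. Convex domains are examples. Limits $\e\to0$ are taken along arbitrary sequences.

\subsection{Stationarity and independence}
Let $\mu$ be a Borel probability measure on a Polish space $S$. We set
$$\Omega=S^{\Z^d},\qquad\P=\mu^{\otimes\Z^d},\qquad(\tau_z\w)_y=\w_{y+z}.$$
A measurable field $b$ on $\Omega\times\R^d$ is \emph{stationary} if $b(\w,x+z)=b(\tau_z\w,x)$ for $z\in\Z^d$. We identify it with its restriction to the probability space $\Omega\times Y$. The symbols $L^1$ and $L^\infty$ without a domain refer to this space. We put
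$$\av b=\E\int_Yb\dx,\qquad b^\e(x)=b(\w,x/\e).$$

\begin{lemma}\label{l.erg}
If $b\in L^1$, then almost surely $b^\e\rightharpoonup\av b$ in $L^1(A)$ for all bounded measurable $A\subset\R^d$. In particular, $(b^\e)$ is equi-integrable on $A$.
\end{lemma}

For ergodic actions of $\R^d$ this is \cite[Lemma 4.1]{RR}. We apply that result to the suspension flow on $\Omega\times Y$. The resulting translation by $O(\e)$ does not affect weak convergence.

Let $L^1_\pot$ be the closed space of $\M$-valued fields $h\in L^1$ with $\av h=0$ whose rows are almost surely curl-free on $\R^d$. Set $L^\infty_\pot=L^1_\pot\cap L^\infty$ and
\begin{align*}
L^\infty_\sol&=\{\sigma\in L^\infty:\av{\sigma\cdot h}=0\text{ for all }h\in L^1_\pot\},\\
L^1_\sol&=\{\sigma\in L^1:\av{\sigma\cdot h}=0\text{ for all }h\in L^\infty_\pot\}.
\end{align*}
Fields in $L^\infty_\sol$ are almost surely divergence-free. To see this, test with the gradient of $\sum_z\beta(\tau_z\w)\psi(x-z)$, where $\beta$ is bounded and $\psi\in C_c^\infty(\R^d)^m$.

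If $h\in L^\infty_\pot$, then $h(\w,\cdot)=\nabla\phi$ for a Lipschitz map with $\phi(0)=0$. By Lemma \ref{l.erg} and the Arzel\`a--Ascoli theorem, almost surely
\begin{equation}\label{eq:sublin}
\e\phi(\cdot/\e)\to0\quad\text{locally uniformly.}
\end{equation}

\subsection{Couplings and entropy}\label{s.coupl}
A \emph{stationary coupling} is a law $\lambda$ of a pair $(\w,\w')$ which has both marginals equal to $\P$ and is invariant under all $\tau_z\times\tau_z$. It defines the operator
$$T_\lambda b(\w',x)=\E_\lambda[b(\w,x)\,|\,\w'].$$
By invariance, $T_\lambda$ maps stationary fields to stationary fields. It is a contraction on $L^1$ and $L^\infty$, preserves constants and means, and obeys Jensen's inequality. By Fubini's theorem it commutes with distributional derivatives in $x$, so it preserves $L^1_\pot$. Convolution in $x$ with a nonnegative mollifier has the same properties.

The Shannon entropy $H$ is subadditive. A variable $N$ with values in $\{0,1,2,\dots\}$ and mean $s$ satisfies
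\begin{equation}\label{eq:geom}
H(N)\le(1+s)\log(1+s)-s\log s.
\end{equation}
We use Marton's inequality (\cite{Ma}, \cite[Chapter 8]{BLM}) in the following form. If a probability measure $\nu$ on $S^n$ has relative entropy at most $\kappa$ with respect to $\mu^{\otimes n}$, then the two measures have a coupling under which the expected number of differing coordinates is at most $\sqrt{n\kappa/2}$.

\subsection{Framework and assumptions}

\begin{assumption}\label{a.1}
The integrand $W:\Omega\times\R^d\times\M\to[0,+\infty)$ is Borel, stationary and convex in its last variable. Moreover:
\begin{enumerate}[label=(H\arabic*)]
\item There are a convex, superlinear $G:\M\to[0,+\infty)$ with $G(0)=0$, an integrable $\Lambda:\Omega\to[1,+\infty)$ and $0\le a\in L^1$ such that, on $\Omega\times Y\times\M$,
\begin{equation}\label{eq:H1}
\Lambda(\w)G\Big(\frac\xi{\Lambda(\w)}\Big)-a(\w,x)\le W(\w,x,\xi)\le\Lambda(\w)G(\xi)+a(\w,x).
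\end{equation}
\item One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda$ is bounded.
\item There is a box $B=\{-R,\dots,R\}^d$ such that $\Lambda(\w)$ and the restriction of $W(\w,\cdot,\cdot)$ to $Y\times\M$ depend only on $(\w_z)_{z\in B}$.
\end{enumerate}
\end{enumerate}
\end{assumption}

We extend $\Lambda$ to a stationary field that is constant on each unit cell. Taking conjugates, we see that \eqref{eq:H1} is equivalent to \eqref{eq:intro}, and also to
\begin{equation}\label{eq:H1*}
\Lambda G^*(\eta/\Lambda)-a\le W^*(\eta)\le\Lambda G^*(\eta)+a.
\end{equation}
Here $G^*$ is finite and nonnegative, and $G^*(0)=0$. Let $G_r$ and $G_r^*$ be the maxima of $G$ and $G^*$ on the ball of radius $r$. The Fenchel--Young inequality gives
\begin{equation}\label{eq:superlin}
r|\xi|\le W(\xi)+a+\Lambda G^*_r,\qquad r|\eta|\le W^*(\eta)+a+\Lambda G_r\qquad(r>0).
\end{equation}
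We also recall that $(t,\xi)\mapsto tG(\xi/t)$ is jointly convex, and nonincreasing in $t>0$. The same is true for $G^*$.

\begin{example}
Poisson processes and white noise fit our setting, since their restrictions to the unit cells are i.i.d. Periodic media correspond to a one-point space $S$. The following integrands satisfy Assumption \ref{a.1}.
\begin{itemize}
\item[1)] Any convex, stationary $W$ with $G\le W\le C(1+G)$. Take $\Lambda=a=C\ge1$. This includes \eqref{eq:model}.
\item[2)] More generally, any such $W$ with $cG_0(c\xi)-a\le W\le CG_0(C\xi)+a$, where $c\le1\le C$ and $G_0$ has the properties required of $G$. Take $G=\delta G_0(C\,\cdot)$ and $\Lambda=C/\delta$ with $\delta=c^2/C$. An example is $|\xi|^p+\exp(b|L\xi|)$ with $p>1$, $1\le b\le2$ and any linear map $L$.
\item[3)] Locally generated $W$ with $\lambda_1|\xi|^p\le W\le\lambda_2(|\xi|^p+1)$, if the weights are local as well and $\sup_Y(\lambda_2+\lambda_1^{-1/(p-1)})$ is integrable.
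\end{itemize}
\end{example}

The next assumption serves only to approximate maps with finite homogenized energy. This is a separate question about autonomous functionals; see \cite{KRS}.

\begin{assumption}\label{a.2}
$D$ is a bounded Lipschitz domain, and one of the following holds:
\begin{enumerate}[label=(D\arabic*)]
\item $D$ is strongly star-shaped;
\item $\Lambda$ is bounded and $G\le C(W+a)$ for some constant $C$;
\item $G(\xi)=|\xi|^p$ for some $p>1$.
\end{enumerate}
\end{assumption}

\section{Main results}\label{s.results}

For a stationary field $k$ we write $W(k)$ for the field $W(\w,x,k(\w,x))$. The homogenized integrand is
\begin{equation}\label{eq:cell}
\Wh(\xi)=\inf_{h\in L^1_\pot}\av{W(\xi+h)}.
\end{equation}
It is convex. By \eqref{eq:H1} and Jensen's inequality, with $\bar\Lambda=\E\Lambda$,
\begin{equation}\label{eq:bounds}
\bar\Lambda G(\xi/\bar\Lambda)-\av a\le\Wh(\xi)\le\bar\Lambda G(\xi)+\av a.
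\end{equation}

\begin{theorem}\label{t.corr}
Under Assumption \ref{a.1}, for every $\xi\in\M$,
$$\Wh(\xi)=\inf_{h\in L^\infty_\pot}\av{W(\xi+h)}=\max_{\sigma\in L^1_\sol}\big\{\xi\cdot\av\sigma-\av{W^*(\sigma)}\big\}.$$
\end{theorem}

We extend \eqref{eq:F} and \eqref{eq:Fhom} by $+\infty$ to $L^1(D)^m$. For $g\in W^{1,\infty}(D)^m$ and $f\in L^d(D)^m$ we set
$$F_{\e,f,g}(\w,u)=F_\e(\w,u)-\int_Df\cdot u\dx\quad\text{if }u\in g+W_0^{1,1}(D)^m,$$
and $F_{\e,f,g}=+\infty$ otherwise. We define $F_{{\rm hom},f,g}$ in the same way.

\begin{theorem}\label{t.gamma}
Under Assumptions \ref{a.1} and \ref{a.2}, the following holds almost surely.
\begin{itemize}
\item[i)] $F_\e(\w,\cdot)$ $\Gamma$-converges to $\Fh$ in $L^1(D)^m$.
\item[ii)] For all $f$ and $g$, the functionals $F_{\e,f,g}(\w,\cdot)$ $\Gamma$-converge to $F_{{\rm hom},f,g}$ in $L^1(D)^m$. Sequences along which they are bounded above are relatively weakly compact in $W^{1,1}(D)^m$.
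\end{itemize}
\end{theorem}

\begin{remark}
Applying ii) on a cube with affine $g$ shows that $\Wh$ is also given by the multi-cell formula with Dirichlet data. Under (D1) or (D3) our recovery sequences are Lipschitz, so the functionals restricted to Lipschitz maps have the same limit. Without Assumption \ref{a.2}, the proof still gives the lower bound at every $u$ and a recovery sequence at every Lipschitz $u$.
\end{remark}

We turn to the Euler--Lagrange equations.

\begin{theorem}\label{t.EL}
Let Assumptions \ref{a.1} and \ref{a.2} hold, and let $W$ be differentiable in $\xi$.
\begin{itemize}
\item[i)] $\Wh$ is continuously differentiable, and $\partial_\xi\Wh(\xi)=\av{\partial_\xi W(\xi+h)}$ for every minimizer $h$ in \eqref{eq:cell}.
\item[ii)] Almost surely, $F_{\e,f,g}$ has minimizers. For any minimizers $u_\e$, the fluxes $j_\e=\partial_\xi W(\w,\cdot/\e,\nabla u_\e)$ are integrable and satisfy $-{\rm div}\,j_\e=f$. Every sequence $\e\to0$ has a subsequence along which
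$$u_\e\rightharpoonup u\ \text{ in }W^{1,1}(D)^m,\qquad j_\e\rightharpoonup\partial_\xi\Wh(\nabla u)\ \text{ in }L^1(D;\M),$$
where $u$ minimizes $F_{{\rm hom},f,g}$.
\end{itemize}
\end{theorem}

The method also covers convex constraints on the gradient. For convex integrands with two-sided convex growth in our media, it removes the condition $p>d$ of \cite{DG}.

\begin{theorem}\label{t.unb}
Let $G:\M\to[0,+\infty]$ be convex, lower semicontinuous, superlinear and finite near $0$. Let $W$ be Borel, stationary, and convex and lower semicontinuous in $\xi$, with $G\le W\le C(1+G)$. If $D$ is strongly star-shaped, then almost surely $F_\e(\w,\cdot)$ $\Gamma$-converges in $L^1(D)^m$ to $\Fh$, with $\Wh$ given by \eqref{eq:cell}.
\end{theorem}

\section{Proofs}\label{s.proofs}

Assumption \ref{a.1} is in force until Section \ref{s.unb}. We apply Lemma \ref{l.erg} to $\Lambda$, to $a$, and to countably many further fields chosen in Sections \ref{s.liminf} and \ref{s.rec}. These choices depend only on $W$, and so does the exceptional null set. We abbreviate $W^\e(\xi)=W(\w,x/\e,\xi)$.

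\subsection{Preliminary results: compactness, correctors and duality}
Integrate the first inequality in \eqref{eq:superlin} over sets of small measure and then let $r\to\infty$. This shows that $I(k):=\av{W(k)}$ has equi-integrable sublevel sets in $L^1$. They are convex and closed, hence weakly compact. In particular, the infimum in \eqref{eq:cell} is attained.

The same argument, together with Lemma \ref{l.erg}, shows that
\begin{equation}\label{eq:compact}
\sup_\e F_\e(\w,u_\e)<+\infty\quad\Longrightarrow\quad(\nabla u_\e)\text{ is equi-integrable on }D.
\end{equation}

Below we use the interchange formula \cite[Theorem 14.60]{RW}: for $p\in\{1,\infty\}$ and $\sigma\in L^{p'}$,
\begin{equation}\label{eq:rock}
\sup_{k\in L^p}\big\{\av{\sigma\cdot k}-I(k)\big\}=\av{W^*(\sigma)}.
\end{equation}
Set $W_\infty(\xi)=\inf_{h\in L^\infty_\pot}I(\xi+h)$. Clearly $W_\infty\ge\Wh$.

\begin{lemma}\label{l.dual}
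For every $\xi\in\M$:
\begin{itemize}
\item[(i)] $\Wh(\xi)=\sup_{\sigma\in L^\infty_\sol}\{\xi\cdot\av\sigma-\av{W^*(\sigma)}\}$;
\item[(ii)] there is $\sigma\in L^1_\sol$ with $W_\infty(\xi)\le\xi\cdot\av\sigma-\av{W^*(\sigma)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functional $J(k)=\inf_{h\in L^1_\pot}I(k+h)$ is proper and convex on $L^1$. It is lower semicontinuous because the sublevel sets of $I$ are weakly compact. By \eqref{eq:rock}, its conjugate equals $\av{W^*(\sigma)}$ on $L^\infty_\sol$ and $+\infty$ elsewhere. The claim is the identity $J(\xi)=J^{**}(\xi)$.

(ii) The functional $k\mapsto\inf_{h\in L^\infty_\pot}I(k+h)$ on $L^\infty$ is convex and bounded on bounded sets. It therefore has a subgradient $\ell\in(L^\infty)^*$ at the constant $\xi$. This subgradient vanishes on $L^\infty_\pot$ and satisfies
\begin{equation}\label{eq:subgr}
I(\xi+k)\ge W_\infty(\xi)+\ell(k)\qquad(k\in L^\infty).
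\end{equation}
Let $A_n\subset\Omega\times Y$ have measure tending to $0$. For $\zeta\in\M$ and every $t\in\R$,
$$t\,\ell(\zeta1_{A_n})\le I(\xi+t\zeta1_{A_n})-W_\infty(\xi)\longrightarrow I(\xi)-W_\infty(\xi).$$
Hence $\ell(\zeta1_{A_n})\to0$. By the Radon--Nikodym theorem, $\ell$ is represented by some $\sigma\in L^1$, which then lies in $L^1_\sol$. Now combine \eqref{eq:subgr} and \eqref{eq:rock}.
\end{proof}

\subsection{Bounded approximation of stationary fields}

\begin{lemma}\label{l.decouple}
Let $N:\Omega\to\{0,1,2,\dots\}$ be measurable with $H(N)<\infty$. There is a stationary coupling $\lambda$ under which $N(\w)$ is independent of $\w'$ and
$$\lambda(\w_0\ne\w_0')\le\sqrt{H(N)/2}.$$
\end{lemma}

\begin{proof}
Let $Q=\{1,\dots,n\}^d$ and $Z=(N\circ\tau_z)_{z\in Q}$. Then $Z$ takes countably many values and $H(Z)\le|Q|H(N)$.

Consider a value $i$ with $p_i=\P(Z=i)>0$. The law of $\w|_Q$ given $Z=i$ is bounded by $\mu^{\otimes Q}/p_i$, so its relative entropy is at most $\log(1/p_i)$. Sample $\w$ from $\P(\cdot\,|\,Z=i)$, couple $\w'|_Q\sim\mu^{\otimes Q}$ to $\w|_Q$ by Marton's inequality, and sample $\w'$ independently outside $Q$. Mix these laws with the weights $p_i$.

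In the mixture both marginals are $\P$. The law of $\w'$ given $Z(\w)=i$ is $\P$ for every $i$, so $\w'$ is independent of $Z(\w)$. By concavity of the square root,
$$\E\,\#\{z\in Q:\w_z\neq\w'_z\}\le\sum_ip_i\sqrt{\tfrac12|Q|\log\tfrac1{p_i}}\le|Q|\sqrt{H(N)/2}.$$

Let $\lambda_n$ be the law of $(\tau_U\w,\tau_U\w')$, where $U$ is uniform on $Q$ and independent of everything else. For each $z\in Q$, the pair $(N(\tau_z\w),\tau_z\w')$ has the same product law. Hence $\lambda_n$ has the two asserted properties, although it need not be stationary.

The marginals are fixed, so a subsequence of $(\lambda_n)$ converges weakly to a coupling $\lambda$. It is stationary because $|Q\triangle(Q+z)|/|Q|\to0$. The disagreement bound passes to the limit since $\{\w_0\ne\w'_0\}$ is open. Finally, $\int\beta_1(\w)\beta_2(\w')\,{\rm d}\lambda_n$ converges to the corresponding $\lambda$-integral for all bounded Borel $\beta_1,\beta_2$. This follows by approximating them in $L^1(\P)$ with uniformly bounded continuous functions. Thus independence passes to the limit as well.
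\end{proof}

The following proposition is the core of the paper. The operators it provides do not depend on any energy.

\begin{proposition}\label{p.approx}
Let $k\in L^1$. There are stationary couplings $\lambda_n$ and mollifiers $\rho_n$ such that the operators $T_nb=\rho_n*T_{\lambda_n}b$ satisfy
$$T_nk\in L^\infty\quad\text{for all }n,\qquad T_nb\to b\ \text{ in }L^1\quad\text{for all }b\in L^1.$$
In particular, if $k\in\xi+L^1_\pot$, then $T_nk\in\xi+L^\infty_\pot$.
\end{proposition}

\begin{proof}
Put $A(\w)=\int_Y|k(\w,x)|\dx$ and $N_n=\lceil A\rceil1_{\{A>n\}}$. Then $\E N_n\to0$, so $H(N_n)\to0$ by \eqref{eq:geom}. Let $\lambda_n$ be the coupling of Lemma \ref{l.decouple} for $N_n$. Since $A\le n+N_n$, independence gives
$$\int_Y|T_{\lambda_n}k(\w',x)|\dx\le\E_{\lambda_n}[A(\w)\,|\,\w']\le n+\E N_n\quad\text{almost surely.}$$
By stationarity the same bound holds on every unit cell. Therefore $T_nk\in L^\infty$, where $\rho_n$ is a standard mollifier supported in the ball of radius $1/n$.

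For $b\in L^1$,
$$\|T_{\lambda_n}b-b\|_{L^1}\le\E_{\lambda_n}\int_Y|b(\w,x)-b(\w',x)|\dx.$$
We have $\lambda_n(\w_z\ne\w'_z)\to0$ for each $z$. The right-hand side therefore tends to $0$ if $b$ is bounded and depends, on $Y$, on finitely many coordinates of $\w$. Such fields are dense in $L^1$ and all operators are contractions. Hence $T_{\lambda_n}b\to b$ for every $b\in L^1$. Since also $\rho_n*b\to b$ in $L^1$, the claim follows.
\end{proof}

We deduce a one-sided div-curl lemma.

\begin{lemma}\label{l.divcurl}
Let $k\in\xi+L^1_\pot$ and $\sigma\in L^1_\sol$. Suppose that $G(k/C)$ and $G^*(\sigma/C)$ belong to $L^1$ for some constant $C>0$. Then $k\cdot\sigma\in L^1$ and $\av{k\cdot\sigma}\ge\xi\cdot\av\sigma$.
\end{lemma}

\begin{proof}
Take $T_n$ from Proposition \ref{p.approx}. By the definition of $L^1_\sol$, we have $\av{T_nk\cdot\sigma}=\xi\cdot\av\sigma$. The inequalities of Fenchel--Young and Jensen give
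$$T_nk\cdot\sigma\le C^2\big(T_n[G(k/C)]+G^*(\sigma/C)\big),$$
and the right-hand side converges in $L^1$. Apply Fatou's lemma to the difference of the two sides, along a subsequence that converges almost everywhere.
\end{proof}

\subsection{Removal of the weights and proof of Theorem \ref{t.corr}}

\begin{proposition}\label{p.nogap}
For all $k\in\xi+L^1_\pot$ and $\sigma\in L^1_\sol$,
\begin{equation}\label{eq:nogap}
\xi\cdot\av\sigma\le\av{W(k)}+\av{W^*(\sigma)}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the nonnegative fields $e=W(k)+a$ and $e^*=W^*(\sigma)+a$ are integrable. By \eqref{eq:H1} and \eqref{eq:H1*},
\begin{equation}\label{eq:ee}
\Lambda G(k/\Lambda)\le e,\qquad\Lambda G^*(\sigma/\Lambda)\le e^*.
\end{equation}
If $\Lambda\le C$, then $G(k/C)$ and $G^*(\sigma/C)$ are integrable. In this case \eqref{eq:nogap} follows from Lemma \ref{l.divcurl} and $k\cdot\sigma\le W(k)+W^*(\sigma)$. From now on assume (H2)(b).

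\smallskip
{\bf Step 1.} Exchange of bad clusters.

Let $\w,\zeta$ be independent with law $\P$. For $z\in\Z^d$, let $\hat\Lambda_z$ be the maximum of $\Lambda(\tau_z\w^\circ)$ over the $2^{|B|}$ choices $\w^\circ_y\in\{\w_y,\zeta_y\}$, $y\in z+B$. Call two distinct sites $z,z'$ adjacent if $z+B$ and $z'+B$ intersect. Each site has fewer than $n_R=(4R+1)^d$ neighbours. The variables $\hat\Lambda_z$ at pairwise non-adjacent sites are i.i.d.

A self-avoiding path of $n$ sites contains at least $n/n_R$ pairwise non-adjacent sites. The probability that such a path from $0$ lies in $\{z:\hat\Lambda_z>K_0\}$ is thus at most
$$\big(n_R\,{\rm Prob}(\hat\Lambda_0>K_0)^{1/n_R}\big)^n.$$
Fix $K_0$ so large that this tends to $0$. Then all clusters of $\{z:\hat\Lambda_z>K_0\}$ are almost surely finite.

For $K>K_0$, let $\mathcal C_K$ be the union of those clusters that contain a site with $\hat\Lambda_z>K$. Define $(\w^1,\zeta^1)=\Theta_K(\w,\zeta)$ by exchanging $\w_y$ and $\zeta_y$ at all $y\in\mathcal C_K+B$. The set $\mathcal C_K$ depends only on the unordered pairs $\{\w_y,\zeta_y\}$. Given these pairs, their orders are independent and uniform. Hence $\Theta_K$ is an involution that preserves $\P\otimes\P$, and it commutes with shifts.

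Exactly one of the following cases occurs.
\begin{itemize}
\item[(I)] $0\in\mathcal C_K$. Then $\w^1=\zeta$ and $\zeta^1=\w$ on $B$.
\item[(II)] $0\notin\mathcal C_K$, but $0$ is adjacent to $\mathcal C_K$. Then $\Lambda(\w),\Lambda(\w^1)\le\hat\Lambda_0\le K_0$.
\item[(III)] $B$ does not meet $\mathcal C_K+B$. Then $\w^1=\w$ on $B$, and $\Lambda(\w^1)\le\hat\Lambda_0\le K$.
\end{itemize}
Since the clusters are finite, the probability of (III) tends to $1$ as $K\to\infty$. In all cases,
\begin{equation}\label{eq:Lbound}
\Lambda(\w^1)\le L:=K+\Lambda(\zeta).
\end{equation}

\smallskip
{\bf Step 2.} The exchange removes the weights.

Set $S_Kb(\w,x)=\E[b(\w^1,x)\,|\,\w]$. The law of $(\w^1,\w)$ is a stationary coupling, and it is symmetric because $\Theta_K$ is a measure-preserving involution. Thus $S_K$ is self-adjoint and preserves $L^1_\pot$ and $L^\infty_\pot$. Consequently
$$S_Kk\in\xi+L^1_\pot,\qquad S_K\sigma\in L^1_\sol,\qquad\av{S_K\sigma}=\av\sigma.$$
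Since $\zeta$ is independent of $\w$, the conditional mean $\E[L\,|\,\w]=K+\E\Lambda=:C$ is a constant. Use the joint convexity and monotonicity of $tG(\xi/t)$, followed by \eqref{eq:Lbound} and \eqref{eq:ee}. On $\Omega\times Y$ this gives
$$C\,G(S_Kk/C)\le\E\big[L\,G(k(\w^1,x)/L)\,\big|\,\w\big]\le S_Ke.$$
In the same way $C\,G^*(S_K\sigma/C)\le S_Ke^*$. Lemma \ref{l.divcurl} now yields
\begin{equation}\label{eq:SK}
\xi\cdot\av\sigma\le\av{S_Kk\cdot S_K\sigma}.
\end{equation}

\smallskip
{\bf Step 3.} The limit $K\to\infty$.

Let $\vartheta$ be a third independent sample and put $(\w^2,\vartheta^2)=\Theta_K(\w,\vartheta)$. Given $\w$, the samples $\w^1$ and $\w^2$ are independent. Hence
$$(S_Kk\cdot S_K\sigma)(\w,x)=\E[k(\w^1,x)\cdot\sigma(\w^2,x)\,|\,\w].$$
Let $\mathcal A_K$ be the event that at least one of the two exchanges is not in case (III). Its probability tends to $0$. In what follows $x\in Y$, and we omit it from the notation.

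Outside $\mathcal A_K$ we have $\w^1=\w^2$ on $B$. The two samples then have the same integrand on $Y$, so
\begin{equation}\label{eq:good}
k(\w^1)\cdot\sigma(\w^2)\le W(k)(\w^1)+W^*(\sigma)(\w^2).
\end{equation}
On $\mathcal A_K$ we apply the Fenchel--Young inequality for $G$ to $k(\w^1)/\Lambda(\w^1)$ and $\sigma(\w^2)/\Lambda(\w^2)$. With \eqref{eq:ee} this gives
\begin{equation}\label{eq:bad}
k(\w^1)\cdot\sigma(\w^2)\le\Lambda(\w^2)e(\w^1)+\Lambda(\w^1)e^*(\w^2).
\end{equation}
We claim that
$$\Lambda(\w^2)\le K_0+\Lambda(\vartheta)+\Lambda(\zeta^1)\quad\text{on }\mathcal A_K.$$
This is clear if the second exchange is in case (I) or (II). Otherwise $\Lambda(\w^2)=\Lambda(\w)$, and the first exchange is in case (I) or (II). Then $\Lambda(\w)=\Lambda(\zeta^1)$ or $\Lambda(\w)\le K_0$, which proves the claim.

The samples $\w^1,\zeta^1,\vartheta$ are independent with law $\P$. The variable
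$$\big(K_0+\Lambda(\vartheta)+\Lambda(\zeta^1)\big)\int_Ye(\w^1,x)\dx$$
is therefore integrable, and its law does not depend on $K$. Its expectation over $\mathcal A_K$ tends to $0$. By symmetry the same holds for the second term in \eqref{eq:bad}.

The two terms on the right of \eqref{eq:good} are also integrable, with laws independent of $K$. We conclude that
$$\limsup_{K\to\infty}\av{S_Kk\cdot S_K\sigma}\le\av{W(k)}+\av{W^*(\sigma)}.$$
Together with \eqref{eq:SK} this proves \eqref{eq:nogap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.corr}]
By Proposition \ref{p.nogap}, $\xi\cdot\av\sigma-\av{W^*(\sigma)}\le\Wh(\xi)$ for all $\sigma\in L^1_\sol$. By Lemma \ref{l.dual}(ii), the left-hand side is at least $W_\infty(\xi)$ for one such $\sigma$. Since $W_\infty\ge\Wh$, equality holds throughout.
\end{proof}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-liminf inequality}\label{s.liminf}
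By Lemma \ref{l.dual}(i) and the Lindel\"of property of $\M$, there are countably many $\sigma_i\in L^\infty_\sol$ such that
$$\Wh=\sup_i\ell_i,\qquad\ell_i(\xi)=\xi\cdot\av{\sigma_i}-\av{W^*(\sigma_i)}.$$
We apply Lemma \ref{l.erg} to all $\sigma_i$ and $W^*(\sigma_i)$.

\begin{proposition}\label{p.liminf}
If $u_\e\to u$ in $L^1(D)^m$, then $\liminf_{\e\to0}F_\e(\w,u_\e)\ge\Fh(u)$.
\end{proposition}

\begin{proof}
We may assume that the energies are bounded. Then $u\in W^{1,1}(D)^m$ by \eqref{eq:compact}. Let $0\le\chi\in C_c^\infty(D)$. Since $\sigma_i^\e$ is bounded and divergence-free,
$$\int_D\chi W^\e(\nabla u_\e)\dx\ge-\int_D\sigma_i^\e\cdot(u_\e\otimes\nabla\chi)\dx-\int_D\chi\,(W^*(\sigma_i))^\e\dx.$$
The right-hand side converges to $\int_D\chi\,\ell_i(\nabla u)\dx$. Sum these bounds over cut-offs $\chi_1,\dots,\chi_n$ with $\sum\chi_i\le1$, using $W\ge0$. Taking the supremum over the cut-offs gives the lower bound $\int_D\max_{i\le n}\ell_i(\nabla u)\dx$. Finally let $n\to\infty$.
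\end{proof}

\subsection{Construction of a recovery sequence}\label{s.rec}
For every rational $\xi$, Theorem \ref{t.corr} provides a minimizing sequence in $L^\infty_\pot$ for \eqref{eq:cell}. We fix these sequences and apply Lemma \ref{l.erg} to all their members $h$ and to the fields $W(\xi+h)$.

Call $w\in W^{1,1}(D)^m$ \emph{admissible} if $\nabla w$ is bounded, or if $\Lambda$ is bounded and $\sup_{|\zeta|\le r}G(\nabla w+\zeta)\in L^1(D)$ for all $r$. The field $\Phi$ in the next two statements is needed only for the fluxes.

\begin{proposition}\label{p.rec}
Let $w$ be admissible and $\Phi\in L^\infty(D;\M)$, and put $\Xi=\nabla w+\Phi$. There are $\varphi_\e\in W_0^{1,\infty}(D)^m$ with $\varphi_\e\to0$ uniformly and
$$\limsup_{\e\to0}\int_DW^\e(\Xi+\nabla\varphi_\e)\dx\le\int_D\Wh(\Xi)\dx.$$
\end{proposition}

\begin{proof}
For each $r$, the functions $m_{\e,r}=\sup_{|\zeta|\le r}W^\e(\Xi+\zeta)$ are equi-integrable by \eqref{eq:H1} and Lemma \ref{l.erg}. Fix $t\in(0,1)$ and make the following choices in order.

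First, choose finitely many disjoint compact sets $K_i\subset D$ and rational matrices $\xi_i$ such that
$$|\Xi-\xi_i|\le1-t,\qquad\Wh(\xi_i)\le\Wh(\Xi)+1-t\qquad\text{on }K_i,$$
and such that $\int_{D\setminus\bigcup K_i}m_{\e,1}\dx\le1-t$ for all $\e$. This is possible because $\Wh$ is continuous.

Second, choose $h_i=\nabla\phi_i$ from the fixed sequences with $\av{W(\xi_i+h_i)}\le\Wh(\xi_i)+1-t$. Set $r=1+\max_i\|h_i\|_\infty$.

Third, choose disjoint open sets $O_i$ with $K_i\subset O_i\subset D$ and $\sum_i\int_{O_i\setminus K_i}m_{\e,r}\dx\le1-t$ for all $\e$. Choose $\chi_i\in C_c^\infty(O_i;[0,1])$ equal to $1$ near $K_i$, and define
\begin{equation}\label{eq:ansatz}
\varphi_\e=t\sum_i\chi_i\,\e\phi_i(\cdot/\e).
\end{equation}
By \eqref{eq:sublin}, $\varphi_\e\to0$ uniformly and $|\nabla\varphi_\e|\le r$ for small $\e$. On $K_i$,
$$\Xi+\nabla\varphi_\e=t(\xi_i+h_i^\e)+(1-t)\Big(\Xi+\frac t{1-t}(\Xi-\xi_i)\Big).$$
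By convexity, the energy density on $K_i$ is at most $(W(\xi_i+h_i))^\e+(1-t)m_{\e,1}$. On $O_i\setminus K_i$ it is at most $m_{\e,r}$, and elsewhere at most $m_{\e,1}$. Lemma \ref{l.erg} gives
$$\limsup_{\e\to0}\int_DW^\e(\Xi+\nabla\varphi_\e)\dx\le\int_D\Wh(\Xi)\dx+(1-t)\Big(2|D|+2+\sup_\e\int_Dm_{\e,1}\dx\Big).$$
Let $t\uparrow1$ along a diagonal sequence.
\end{proof}

\begin{lemma}\label{l.dense}
Let Assumption \ref{a.2} hold, and let $\Fh(u)<+\infty$ and $t\in(0,1)$.
\begin{itemize}
\item[(i)] There are admissible $w_n\to tu$ in $W^{1,1}(D)^m$ with $\Fh(w_n)\to\Fh(tu)$.
\item[(ii)] Let $u\in g+W_0^{1,1}(D)^m$ and $u_t=g+t(u-g)$. There are admissible $w_n\in g+W^{1,1}_0(D)^m$ with $w_n\to u_t$ in $W^{1,1}(D)^m$ such that, for all $\Phi\in L^\infty(D;\M)$,
$$\int_D\Wh(\nabla w_n+\Phi)\dx\to\int_D\Wh(\nabla u_t+\Phi)\dx.$$
\end{itemize}
\end{lemma}

\begin{proof}
Under (D3), $\Wh$ has standard $p$-growth by \eqref{eq:bounds}. Both claims follow from the density of smooth maps in $W^{1,p}$ and $W_0^{1,p}$.

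Under (D2), Jensen's inequality gives $G\le C(\Wh+\av a)$, so $G(\nabla u)\in L^1(D)$. Since
$$G(\nabla u_t+\zeta)\le tG(\nabla u)+(1-t)G\big(\nabla g+\tfrac\zeta{1-t}\big),$$
the map $u_t$ is itself admissible. Taking $g=0$ in this inequality shows the same for $tu$.

Under (D1) we use dilation and mollification, as in \cite{Mu}. Let $\theta_n\uparrow1$, and let $\rho_n$ be mollifiers with sufficiently small supports. For (i) take
\begin{equation}\label{eq:dilate}
w_n=t\,\rho_n*\big(\theta_n^{-1}u(\theta_n\,\cdot)\big)\in C^\infty(\overline D)^m.
\end{equation}
By Jensen's inequality, $\Wh(\nabla w_n)$ is dominated by a sequence that converges in $L^1(D)$. Vitali's theorem gives (i).

For (ii), extend $v=u-g$ by zero and set
$$v_n=\rho_n*(\theta_nv(\cdot/\theta_n))\in C_c^\infty(D)^m,\qquad w_n=g+tv_n.$$
Fix $s\in(t,1)$. By convexity,
$$\Wh(s\nabla v)\le s\Wh(\nabla u)+(1-s)\Wh\big(-\tfrac s{1-s}\nabla g\big)\in L^1(D).$$
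As before, Jensen's inequality shows that $\Wh(s\nabla v_n)$ is equi-integrable. The same is then true of
$$\Wh(\nabla w_n+\Phi)\le\tfrac ts\Wh(s\nabla v_n)+\big(1-\tfrac ts\big)\Wh\big(\tfrac s{s-t}(\nabla g+\Phi)\big),$$
and Vitali's theorem applies.
\end{proof}

\subsection{Convergence with boundary conditions and external forces}

\begin{proof}[Proof of Theorem \ref{t.gamma}]
i) The lower bound is Proposition \ref{p.liminf}. For the upper bound, combine Proposition \ref{p.rec} for $\Phi=0$ with Lemma \ref{l.dense}(i) and
$$\Fh(tu)\le t\Fh(u)+(1-t)\Fh(0).$$
A diagonal argument gives a recovery sequence.

ii) For $u\in g+W_0^{1,1}(D)^m$, the Sobolev and Poincar\'e inequalities give $|\int_Df\cdot u\dx|\le c(1+\|\nabla u\|_{L^1(D)})$. Using \eqref{eq:superlin} with $r=2c$ and Lemma \ref{l.erg}, we obtain
$$F_{\e,f,g}(\w,u)\ge\tfrac12F_\e(\w,u)-C$$
with $C$ independent of $\e$ and $u$. Compactness now follows from \eqref{eq:compact}. The boundary condition and the term $\int_Df\cdot u\dx$ are stable under weak convergence in $W^{1,1}$, so the lower bound follows from Proposition \ref{p.liminf}.

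The upper bound follows as in i), now with Lemma \ref{l.dense}(ii) and $\Fh(u_t)\le t\Fh(u)+(1-t)\Fh(g)$. The correction $\varphi_\e$ does not change the boundary values.
\end{proof}

\subsection{Differentiability and homogenization of the Euler--Lagrange equations}

\begin{proof}[Proof of Theorem \ref{t.EL}]
i) Let $h$ be a minimizer in \eqref{eq:cell}, and put $k=\xi+h$ and $\sigma=\partial_\xi W(k)$. Fix $\zeta\in\M$ and $\delta>0$. For $0<s\le1/\delta$, the field
$$k+s(\zeta-\delta h)=\xi+s\zeta+(1-\delta s)h$$
is a competitor for $\Wh(\xi+s\zeta)$. At $s=1/\delta$ it is constant, so it has finite energy. The quotients
$$s^{-1}\big(W(k+s(\zeta-\delta h))-W(k)\big)$$
are therefore bounded above by an integrable field. They decrease to $\sigma\cdot(\zeta-\delta h)$ as $s\downarrow0$. Their means are at least the directional derivative $\Wh'(\xi;\zeta)$, which is finite. By monotone convergence, $\sigma\cdot(\zeta-\delta h)\in L^1$ and
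$$\Wh'(\xi;\zeta)\le\av{\sigma\cdot(\zeta-\delta h)}.$$
Taking $\zeta=0$ shows that $\sigma\cdot h\in L^1$, and then $\sigma\in L^1$. Letting $\delta\to0$ gives $\Wh'(\xi;\zeta)\le\av\sigma\cdot\zeta$ for all $\zeta$. Hence $\av\sigma$ is the only subgradient of $\Wh$ at $\xi$. A differentiable convex function is $C^1$.

ii) Minimizers exist by the direct method. We have $F_{\e,f,g}(\w,u_\e)\le F_{\e,f,g}(\w,g)\le C$. By Theorem \ref{t.gamma}, a subsequence converges weakly in $W^{1,1}$ to a minimizer $u$ of $F_{{\rm hom},f,g}$.

Let $w\in g+W_0^{1,1}(D)^m$ with $F_\e(\w,w)<+\infty$. Monotone convergence of the difference quotients along the segment from $u_\e$ to $w$ shows that $j_\e\cdot\nabla(w-u_\e)$ is integrable and that
\begin{equation}\label{eq:VI}
\int_Dj_\e\cdot\nabla(w-u_\e)\dx\ge\int_Df\cdot(w-u_\e)\dx.
\end{equation}
With $w=g$ this gives $\int_Dj_\e\cdot\nabla(u_\e-g)\dx\le C$. Moreover,
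$$(W^\e)^*(j_\e)\le j_\e\cdot\nabla u_\e\le j_\e\cdot\nabla(u_\e-g)+\tfrac12(W^\e)^*(j_\e)+\tfrac12W^\e(2\nabla g).$$
Hence the integrals of the nonnegative functions $(W^\e)^*(j_\e)+a^\e$ are bounded. By the second inequality in \eqref{eq:superlin}, $(j_\e)$ is equi-integrable, and we may assume that $j_\e\rightharpoonup j$ in $L^1(D;\M)$. Taking $w=g+s\psi$ in \eqref{eq:VI}, with $\psi\in C_c^\infty(D)^m$ and $s\to\pm\infty$, gives $-{\rm div}\,j_\e=f$.

It remains to identify $j$. Let $w\in g+W_0^{1,1}(D)^m$ be admissible, let $\Phi$ be bounded, and take $\varphi_\e$ from Proposition \ref{p.rec}. By convexity and \eqref{eq:VI} for $w+\varphi_\e$,
$$\int_DW^\e(\nabla w+\Phi+\nabla\varphi_\e)\dx\ge F_\e(\w,u_\e)+\int_Df\cdot(w+\varphi_\e-u_\e)\dx+\int_Dj_\e\cdot\Phi\dx.$$
Let $\e\to0$, using Propositions \ref{p.liminf} and \ref{p.rec}. Then let $w$ run through the sequence of Lemma \ref{l.dense}(ii). We obtain
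$$\int_D\Wh(\nabla u_t+\Phi)\dx\ge\Fh(u)+\int_Df\cdot(u_t-u)\dx+\int_Dj\cdot\Phi\dx.$$
Choose $\Phi=\zeta1_A$, where $\zeta\in\M$ and $\nabla u$ is bounded on the measurable set $A$. Dominated convergence as $t\uparrow1$ gives
$$\int_A\big(\Wh(\nabla u+\zeta)-\Wh(\nabla u)-j\cdot\zeta\big)\dx\ge0.$$
Thus $j$ is almost everywhere a subgradient of $\Wh$ at $\nabla u$. By i), $j=\partial_\xi\Wh(\nabla u)$.
\end{proof}

\subsection{Unbounded integrands}\label{s.unb}

\begin{proof}[Proof of Theorem \ref{t.unb}]
Here $W(0)$ is bounded and $W^*\le G^*<+\infty$. The compactness statements, Lemma \ref{l.dual}(i) and Proposition \ref{p.liminf} therefore hold with the same proofs, and it remains to show the upper bound. Let $U$ be the interior of $\{G<+\infty\}$. By Jensen's inequality, $G\le\Wh\le C(1+G)$. Hence $\Wh$ and all $W(\w,x,\cdot)$ are continuous on $U$.

\smallskip
{\bf Step 1.} $W_\infty=\Wh$ on $U$.

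Let $\xi\in U$ and let $s<1$ be so close to $1$ that $\xi/s\in U$. Let $k\in\xi/s+L^1_\pot$ realize $\Wh(\xi/s)$. Then $G(k)\in L^1$, and $sk\in U$ almost everywhere. With $T_n$ from Proposition \ref{p.approx}, we have $sT_nk\in\xi+L^\infty_\pot$ and
$$W(sT_nk)\le C\big(1+G(0)+T_n[G(k)]\big).$$
Also $W(sT_nk)\to W(sk)$ in measure. Vitali's theorem gives
$$W_\infty(\xi)\le\av{W(sk)}\le\Wh(\xi/s)+(1-s)\av{W(0)},$$
and we let $s\uparrow1$. We fix minimizing sequences for rational $\xi\in U$ as in Section \ref{s.rec}.

\smallskip
{\bf Step 2.} Recovery for $u\in C^1(\overline D)^m$ with $\nabla u(\overline D)\subset U$.

Choose $\delta,M>0$ such that $W\le M$ on the closed $2\delta$-neighbourhood of $\nabla u(\overline D)$. Fix $t\in(0,1)$. Choose finitely many disjoint open cubes $O_i\subset D$, rational $\xi_i\in U$ and $\chi_i\in C_c^\infty(O_i;[0,1])$ such that $\int_D(1-\sum\chi_i)\dx\le1-t$ and
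$$|\nabla u-\xi_i|\le(1-t)\delta,\qquad\Wh(\xi_i)\le\Wh(\nabla u)+1-t\qquad\text{on }O_i.$$
Choose $h_i=\nabla\phi_i$ as in Proposition \ref{p.rec} and define $\varphi_\e$ by \eqref{eq:ansatz}. On $O_i$,
$$\nabla(u+\varphi_\e)=t\chi_i(\xi_i+h_i^\e)+t(1-\chi_i)\nabla u+(1-t)\Big(\nabla u+\frac{t\chi_i(\nabla u-\xi_i)+r_\e}{1-t}\Big),$$
where $r_\e\to0$ uniformly by \eqref{eq:sublin}. For small $\e$, convexity gives
$$W^\e(\nabla(u+\varphi_\e))\le\sum_i\chi_i\,(W(\xi_i+h_i))^\e+M\Big(1-\sum_i\chi_i\Big)+(1-t)M\quad\text{on }D.$$
Hence $\limsup_\e F_\e(\w,u+\varphi_\e)\le\Fh(u)+C'(1-t)$ with $C'$ independent of $t$. Let $t\uparrow1$ along a diagonal sequence.

\smallskip
{\bf Step 3.} The general case.

Let $\Fh(u)<+\infty$ and define $w_n$ by \eqref{eq:dilate}. By Jensen's inequality, $G(\nabla w_n/t)$ is finite everywhere on $\overline D$, so $\nabla w_n(\overline D)\subset U$. For the same reason,
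$$\limsup_n\Fh(w_n)\le t\Fh(u)+(1-t)\Fh(0).$$
Step 2 and a diagonal argument in $n$ and $t$ complete the proof.
\end{proof}

\end{document}
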